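\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\bM}{\mathbf M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\sM}{\mathsf M}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{On the Eigenvalues of the Least-Squares Estimator of a Large Autoregressive Model}
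\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper studies the complex eigenvalues of the matrix obtained by fitting a first-order autoregression, by least squares, to $n$ steps of an $N$-dimensional stationary Gaussian process, when $N$ is proportional to $n$. These eigenvalues are the output of system identification and of dynamic mode decomposition. For any bounded, Lipschitz and nondegenerate spectral density, and any ratio $N/n$ bounded below one, we prove that the fitted model is stable and we find a deterministic equivalent of its eigenvalue distribution. When the spectral density is diagonalizable in a fixed orthonormal basis, apart from a block of fixed size, we also determine the outer boundary of the spectrum, the outliers beyond it and the limit of the spectral radius. In particular, a mode $\alpha$ embedded in white noise separates from the spurious eigenvalues if and only if $|\alpha|^2>\lim N/n$.
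\end{abstract}

\section{Introduction}
Let $x_0,\dots,x_n$ be consecutive observations of a stationary process in $\mathbb R^N$. The least-squares fit of the model $x_{t+1}\approx Ax_t$ is
\[
\hat A=\Big(\sum_{t<n}x_{t+1}x_t^T\Big)\Big(\sum_{t<n}x_tx_t^T\Big)^{-1}.
\]
For a stable autoregression of fixed dimension, the consistency of $\hat A$ goes back to Mann and Wald \cite{MW}. Non-asymptotic bounds of order $\sqrt{N/n}$ on $\|\hat A-A\|$, up to factors depending on the system, were obtained in \cite{SMTJR,JP}. Such bounds locate the eigenvalues when $n$ is much larger than $N$. When $N/n$ does not vanish, the estimator is inconsistent, and one has to ask where its eigenvalues go.

Random matrix theory has answered related questions. Sample canonical correlations of large autoregressions, which are eigenvalues of a Hermitian matrix, are treated in \cite{BG}. The work closest to ours is that of Bose and Hachem \cite{BH}. They give a deterministic equivalent of the eigenvalue distribution of the first factor of $\hat A$, for complex Gaussian data and with time indices taken modulo $n$. Their results concern neither the quotient $\hat A$ nor the position of individual eigenvalues. Both matter in the following applications.

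\paragraph{System identification}
A fitted model can be used for simulation or long-range prediction only if its spectral radius $\rho(\hat A)$ is below one. Least squares does not enforce this, even for a stable system, and projections onto the stable matrices have been designed to repair it \cite{JSK}. The error bounds above guarantee stability only when $n/N$ exceeds a large constant.

\paragraph{Dynamic mode decomposition}
Here the eigenvalues of $\hat A$ are read as frequencies and decay rates \cite{Schmid}, and the data need not be autoregressive. Many computed eigenvalues are artefacts of the finite sample, and diagnostics continue to be proposed \cite{Wormell,HBT}. The genuine ones are biased by measurement noise \cite{Dawson}. One would like to know which region the artefacts fill, and where the other eigenvalues lie.

To our knowledge these questions have remained open in the proportional regime. We treat them for real Gaussian data, without periodization. Theorem~\ref{th:stable} shows that $\hat A$ is stable for every ratio $N/n$ bounded below one, and Theorem~\ref{th:law} gives its eigenvalue distribution. Both allow non-normal dynamics and misspecified models. Theorem~\ref{th:edge} identifies the outer boundary of the spectrum and the outliers. It needs a commutation assumption, without which we obtain only a sufficient condition for the absence of eigenvalues.

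\section{Problem statement and known results}
We write $\DD$ for the open unit disc and $\TT$ for the unit circle. Integrals without further indication are over $\omega\in\TT$, with the uniform probability measure. For each $N$, let $(x_t)_{t\in\mathbb Z}$ be a centered stationary Gaussian process in $\mathbb R^N$ with spectral density $F=F_N$, so that $\E x_{t+j}x_t^T=\int\omega^jF$. Put $c_N=N/n$.

\begin{assumption}\label{A1}
The ratios $c_N$ stay in a compact subset of $(0,1)$.
\end{assumption}
\begin{assumption}\label{A2}
There are constants $0<\kappa\le1\le K$ such that, for all $N,\omega,\omega'$,
\[
\kappa I\preceq F(\omega)\preceq KI,\qquad \|F(\omega)-F(\omega')\|\le K|\omega-\omega'|.
\]
\end{assumption}

These two assumptions are in force throughout. The second holds for $x_{t+1}=Ax_t+\xi_{t+1}$ if $\|A^j\|$ decays geometrically, uniformly in $N$, and the innovation covariance and its inverse are bounded. A real linear change of coordinates does not affect the eigenvalues of $\hat A$, so it is enough that our assumptions hold after such a change.

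Constants $C$ may depend on those in the assumptions, on a parameter $\epsilon$ when there is one, and on a compact set in which $z$ varies. They never depend on $N$ or $\eta$. Define
\[
\Xi=n^{-1/2}[x_0,\dots,x_n],\quad X=n^{-1/2}[x_0,\dots,x_{n-1}],\quad Y=n^{-1/2}[x_1,\dots,x_n].
\]
For $z\in\mathbb C$, let $Z=zX-Y$ and
\[
W(z)=ZX^T=(z-\hat A)XX^T,\qquad L(z)=\begin{pmatrix}0&Z\\X^T&-I_n\end{pmatrix}.
\]
Then $|\det L|=|\det W|$, and $W^{-1}$ is the upper left block of $L^{-1}$. By Lemma~\ref{lem:gram} in Appendix~\ref{app:pre}, outside an event of exponentially small probability,
\begin{equation}\label{good}
\|\Xi\|\le C,\qquad \|(XX^T)^{-1}\|\le C .
\end{equation}

We now recall the tools that we borrow. Let $H=A_0+\sum_i\gamma_iA_i$ be a $d\times d$ matrix, with independent standard real Gaussian $\gamma_i$. Its free model is $H_{\rm free}=A_0\otimes1+\sum_iA_i\otimes(\ell_i+\ell_i^*)$, where the $\ell_i$ are the creation operators on the full Fock space. They satisfy $\ell_i^*\ell_j=\mathbf 1_{i=j}$. We denote by $\E_0$ the matrix-valued vacuum expectation. Suppose that the $A_i$ are Hermitian, and set $\mathcal S(B)=\sum_{i\ge1}A_iBA_i$ and $\sigma_H^2=\|\mathcal S(I)\|$. Let $v_H^2$ be the norm of the covariance matrix of the entries of $H$, and let $\Im\sZ\succeq\eta I$ with $\eta>0$.
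\begin{itemize}
\item[(F1)] The equation $\sM^{-1}+\mathcal S(\sM)=A_0-\sZ$ has exactly one solution with $\Im\sM\succ0$, and $\|\sM\|\le1/\eta$. This holds for any positive linear map $\mathcal S$ on a unital $C^*$-algebra \cite{HRS}. In the matrix case the solution is $\E_0(H_{\rm free}-\sZ)^{-1}$ \cite{HT}.
\item[(F2)] With probability at least $1-e^{-t^2}$, every eigenvalue of $H$ is within $C(\sqrt{v_H\sigma_H}(\log d)^{3/4}+v_Ht)$ of the spectrum of $H_{\rm free}$ \cite[Th.~2.1]{BBH}.
\item[(F3)] $\|\E(H-\sZ)^{-1}-\E_0(H_{\rm free}-\sZ)^{-1}\|\le Cv_H^2\sigma_H^2\eta^{-5}$ \cite[Sec.~2]{BBH}.
\item[(F4)] By the Nash--Poincar\'e inequality, $\operatorname{var}\tr B(H-\sZ)^{-1}\le v_H^2\eta^{-4}\tr BB^*$.
\end{itemize}

\section{Main results}
\subsection{Stability}
For an $N\times N$ matrix $M$, put $\delta_M(\omega)=\frac1n\tr MF(\omega)$. Given $z$, let
\[
h(\omega)=z-\omega,\qquad b=1+h\delta_M,\qquad u=h/b,\qquad \Lambda(B)=\int|u|^2\,\delta_{MBM^*}\,F .
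\]
The linear map $\Lambda$ preserves positive semidefinite matrices. Away from the eigenvalues, $W(z)^{-1}$ will be approximated by a solution of
\begin{equation}\label{sys}
M\int uF=I .
\end{equation}
We call $M$ \emph{$\epsilon$-admissible at $z$} if $|z|,\|M\|\le1/\epsilon$, if $|b|\ge\epsilon$ and $b$ has winding number zero, and if $\rho(\Lambda)\le1-\epsilon$. Its \emph{residual} is $\|M\int uF-I\|$. Let $\mathcal R_N(\epsilon)$ be the set of $z$ at which \eqref{sys} has an $\epsilon$-admissible solution.

\begin{theorem}\label{th:stable}
For every $\epsilon>0$ there is $\epsilon'>0$ such that, almost surely for $N$ large, $\hat A$ has no eigenvalue within $\epsilon'$ of $\mathcal R_N(\epsilon)$. Moreover, there are $\epsilon_0>0$ and $C$ such that, almost surely for $N$ large,
\[
\|\hat A^j\|\le C(1-\epsilon_0)^j\quad\text{for all }j\ge0 .
\]
In particular $\rho(\hat A)\le1-\epsilon_0$.
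\end{theorem}

The proof combines a probabilistic statement, proved in Section~\ref{sec:inv}, with a deterministic one, proved in Appendix~\ref{app:exist}.

\begin{proposition}\label{prop:inv}
For every $\epsilon>0$ there is $\theta>0$ with the following property. If $N$ is large and $M$ is $\epsilon$-admissible at $z$ with residual at most $\theta$, then $\|L(z)^{-1}\|\le1/\theta$ with probability at least $1-e^{-\theta n}$. If the residual tends to zero, then $p^*(W(z)^{-1}-M)q\to0$ in probability for deterministic unit vectors $p,q$.
\end{proposition}

\begin{proposition}\label{prop:exist}
For every $R_0>1$ there is $\epsilon>0$ such that $\{1\le|z|\le R_0\}\subset\mathcal R_N(\epsilon)$ for all $N$. The solutions can be chosen with $\Re(u/z)\ge|u/z|^2/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
On \eqref{good}, $L$ is $C$-Lipschitz in $z$. Apply Proposition~\ref{prop:inv} on a $\theta/(4C)$-net of $\mathcal R_N(\epsilon)$ of bounded cardinality. By the Borel--Cantelli lemma, eventually $\|L(z)^{-1}\|\le2/\theta$ within distance $\theta/(4C)$ of $\mathcal R_N(\epsilon)$. Hence $(z-\hat A)^{-1}=XX^TW^{-1}$ is bounded there. On \eqref{good} we also have $\|\hat A\|<R_0$ for a constant $R_0$. By Proposition~\ref{prop:exist}, the resolvent exists on $\{|z|\ge1-\epsilon_0\}$ and is bounded on the boundary circle. Cauchy's formula gives the bound on $\hat A^j$.
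\end{proof}

\subsection{Eigenvalue distribution}
Inside the spectrum, \eqref{sys} has to be regularized. For $z\in\DD$ and $\eta>0$, put $a=1/h$ and consider
\begin{equation}\label{reg}
\bM=\Big(-i\eta+\int\bu\otimes F\Big)^{-1},\qquad
\bu=(\mathbf a+i\eta+\bd)^{-1},\qquad \mathbf a=\begin{pmatrix}0&\bar a\\a&0\end{pmatrix}.
\end{equation}
Here $\bM$ has four $N\times N$ blocks $\bM_{jk}$, and $\bd(\omega)$ is the $2\times2$ matrix with entries $\delta_{\bM_{jk}}(\omega)$. By (F1), applied to the pair $(\bM,-\bu)$, there is a unique solution with $\Im\bM\succ0$. Define
\[
g_N(z,\eta)=\frac1{2n}\Im\tr\bM-\frac12\int\Im\tr\bu,\qquad
U_N(z)=\frac1{c_N}\int_0^\infty\Big(\frac{(1+c_N)\eta}{1+\eta^2}-g_N(z,\eta)\Big)d\eta .
\]

\begin{theorem}\label{th:law}
The distribution $\mu_N=\frac1{2\pi}\Delta U_N$ on $\DD$ is a probability measure carried by $\{|z|\le1-\epsilon_0\}$. If $\hat\mu_N$ is the empirical eigenvalue distribution of $\hat A$, then $\int\phi\,d\hat\mu_N-\int\phi\,d\mu_N\to0$ in probability for every continuous $\phi$.
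\end{theorem}

We use Girko's Hermitization, see \cite{BC}. Let $T(f)$ be the $n\times n$ Toeplitz matrix with entries $T(f)_{st}=\int f\omega^{t-s}$. Let $s_1,\dots,s_{N+n}$ be the singular values of $L(z)\diag(I_N,T(|h|^2)^{-1/2})$, and put
\[
\hat g(\eta)=\frac1n\sum_j\frac{\eta}{s_j^2+\eta^2}.
\]
We write $\|B\|_2^2=\frac1n\tr BB^*$. The three parts of the next proposition are proved in Appendix~\ref{app:bound} and Sections~\ref{sec:herm} and~\ref{sec:small}.

\begin{proposition}\label{prop:herm}
Let $z$ lie in a compact subset of $\DD$.
\begin{enumerate}
\item For $\eta\le1$, $\|\bM\|_2^2+\int\|\bu\|^2\le C$. In particular $g_N\le C$.
\item For $\eta$ in a bounded interval, $\E|\hat g(\eta)-g_N(z,\eta)|\le C(1+\eta^{-C})/n$.
\item For each such $z$, $\|L(z)^{-1}\|\le n^C$ with probability tending to one.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:law}]
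Fix $z\in\DD$ and put $\hat U(z)=\frac1N\log|\det L(z)|$. Since $\det T(|h|^2)=\sum_{j=0}^n|z|^{2j}$,
\[
c_N\hat U(z)=\int_0^\infty\Big(\frac{(1+c_N)\eta}{1+\eta^2}-\hat g(\eta)\Big)d\eta+O(1/n).
\]
For $\eta\ge1$, this integrand is $O(\eta^{-2})$ on \eqref{good}. By \eqref{reg}, so is the integrand defining $U_N$. With part 1), this shows that $U_N$ is locally bounded, uniformly in $N$.

Take $\eta_0=n^{-\alpha}$, with $\alpha>0$ so small that the error in part 2) is $O(n^{-1/2})$ for $\eta\ge\eta_0$. The two integrals over $[\eta_0,\infty)$ then differ by $o(1)$ in probability. Over $[0,\eta_0]$, the function $g_N$ contributes $O(\eta_0)$. On the event of part 3),
\[
\int_0^{\eta_0}\hat g\,d\eta=\frac1{2n}\sum_j\log\Big(1+\frac{\eta_0^2}{s_j^2}\Big)\le C\eta_0\,\hat g(\eta_0)\log n ,
\]
and $\E\hat g(\eta_0)\le C$. Thus $\hat U(z)-U_N(z)\to0$ in probability.

On \eqref{good}, $\hat U$ is the logarithmic potential of $\hat\mu_N$ plus a bounded constant, so it is bounded in $L^2(\DD)$. By uniform integrability, $\hat U-U_N\to0$ in $L^1_{\rm loc}(\DD)$ in probability. This proves the convergence for $\phi\in C_c^\infty(\DD)$.

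Now fix $N$, and apply this to $j\to\infty$ independent copies of the process, observed during $jn$ steps. The function $U_N$ is the same for every $j$. By Theorem~\ref{th:stable}, $\mu_N$ is therefore a limit of probability measures on $\{|z|\le1-\epsilon_0\}$. The case of continuous $\phi$ follows by uniform approximation on that disc.
\end{proof}

\subsection{Boundary of the spectrum and outliers}
\begin{assumption}\label{A3}
We have $c_N\to c$ and $F_N=G\oplus F_N'$, where $G$ is a fixed $k\times k$ spectral density, $k\ge0$. In an orthonormal basis of $\mathbb C^{N-k}$ that does not depend on $\omega$, $F'_N=\diag(f_1,\dots,f_{N-k})$. The empirical distribution of the functions $f_j$ converges weakly to a probability measure $\nu$ on $C(\TT)$, and $\max_j\operatorname{dist}(f_j,\supp\nu)\to0$.
\end{assumption}

The basic examples are linear mixtures of independent scalar series, and autoregressions with a normal matrix and identity innovation covariance. In the latter case $f_j=|\omega-\alpha_j|^{-2}$, where the $\alpha_j$ are the eigenvalues. The block $G$ describes a signal and is arbitrary.

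For a continuous function $m$ on the compact set $\supp\nu$, put
\[
\delta(\omega)=c\int f(\omega)m(f)\,\nu(df),\qquad b=1+h\delta,\qquad u=h/b .
\]
Let $\cK_z:L^2(c\nu)\to L^2(\TT)$ be the operator with kernel $|u(\omega)|f(\omega)|m(f)|$. We denote by $\cD$ the set of $z$ for which there is an $m$ such that $b$ has no zero and winding number zero, and
\begin{equation}\label{lim}
m(f)\int uf=1\quad(f\in\supp\nu),\qquad \|\cK_z\|<1 .
\end{equation}

\begin{theorem}\label{th:edge}
Let \ref{A3} hold.
\begin{enumerate}
\item $\hat\mu_N$ converges weakly, in probability, to a measure $\mu$ that depends only on $c$ and $\nu$.
\item The set $\cD$ is open, and on it the solution of \eqref{lim} is unique and holomorphic in $z$. The unbounded component $\cO$ of $\mathbb C\setminus\supp\mu$ equals the unbounded component of $\cD$.
\item Put $d(z)=\det\int uG$, with $d=1$ if $k=0$. Take a closed disc in $\cO$ with no zero of $d$ on its boundary. With probability tending to one, it contains as many eigenvalues of $\hat A$ as zeros of $d$, counted with multiplicity.
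\end{enumerate}
Consequently, in probability,
\[
\rho(\hat A)\to\max\{|z|:\ z\in\supp\mu,\ \text{or } z\in\cO\text{ and }d(z)=0\}.
\]
\end{theorem}

The main difficulty is to show that \eqref{lim} cannot break down before $z$ reaches $\supp\mu$. Statements of this kind are known for additive deformations of circular and elliptic elements \cite{AK,HH}. For our model we derive one in Appendix~\ref{app:sharp}, from an exact formula for the regularized density.

\begin{proposition}\label{prop:sharp}
Under \ref{A3}, $\mu_N$ converges to a measure $\mu$ that depends only on $c,\nu$. The set $\cD$ is open and contains $\{|z|\ge1\}$, where $\Re(u/z)\ge|u/z|^2/2$. The solution of \eqref{lim} is unique and holomorphic on $\cD$. Finally, $\cO\subset\cD$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
Part 1) follows from Theorem~\ref{th:law}. Next, note that $\Lambda$ has the same nonzero eigenvalues as the integral operator on $\TT$ with kernel
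\begin{equation}\label{kernel}
\tfrac1n\tr\big(F(\omega)MF(\omega')M^*\big)\,|u(\omega')|^2 .
\end{equation}

Consider first the process with density $F'_N$, and call $W'$ its matrix $W$. For $z$ in a compact subset of $\cD$, take $u$ from \eqref{lim} and put $M'=(\int uF_N')^{-1}$. By \ref{A3}, $M'$ is bounded and $\delta_{M'}\to\delta$ uniformly. The kernel \eqref{kernel} converges uniformly to a kernel of spectral radius $\|\cK_z\|^2$. So $M'$ is $\epsilon$-admissible for a fixed $\epsilon$, and its residual tends to zero. The net argument in the proof of Theorem~\ref{th:stable} shows that $W'(z)^{-1}$ is eventually bounded on the compact set. Since $\mu$ does not depend on $G$, we get $\cD\cap\supp\mu=\emptyset$. Together with $\cO\subset\cD$, this proves part 2).

For the full process, $\det W=\det W'\det\Sigma_N$, where $\Sigma_N(z)$ is the $k\times k$ Schur complement of $W'$. It is holomorphic and eventually bounded on compact subsets of $\cO$. The function $d$ has no zero in $\{|z|\ge1\}$, since there $\Re\int(u/z)G\succ0$. So its zeros are isolated. At a point with $d(z)\ne0$, the matrix $(\int uG)^{-1}\oplus M'$ is also admissible with vanishing residual, because the new block changes $\delta_M$ and \eqref{kernel} by $O(1/n)$. The upper left block of $W^{-1}$ is $\Sigma_N^{-1}$, so Proposition~\ref{prop:inv} gives $\Sigma_N(z)\to\int uG$ in probability. By equicontinuity the convergence is locally uniform on $\cO$, and Rouch\'e's theorem gives part 3). The limit of $\rho(\hat A)$ follows from parts 1) and 3) and Theorem~\ref{th:stable}.
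\end{proof}

For a white background everything is explicit.

\begin{corollary}
Let $F_N=G\oplus I_{N-k}$, $c_N\to c$ and $\Gamma_j=\int\omega^jG$. Then $\cO=\{|z|>\sqrt c\}$, and the eigenvalues of $\hat A$ in $\cO$ converge to the solutions in $\cO$ of
\[
\det\Big(\Gamma_0-(1-c)\sum_{j\ge1}c^{j-1}z^{-j}\Gamma_j\Big)=0 .
\]
\begin{enumerate}
\item If the signal is a first-order autoregression with matrix $A_*$, these are the eigenvalues of $A_*$ of modulus above $\sqrt c$. Thus $\rho(\hat A)\to\max(\sqrt c,\rho(A_*))$.
\item Let the signal be a scalar autoregression with coefficient $\alpha$ plus independent white measurement noise, and let $s$ be the autoregressive share of its variance. The only possible outlier is $\alpha(s+c(1-s))$, and it occurs exactly when its modulus exceeds $\sqrt c$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $|z|>c$, the constant $m=1/((1-c)z)$ gives
\[
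b=\frac{z-c\omega}{(1-c)z},\qquad u=(1-c)z\,\frac{z-\omega}{z-c\omega},\qquad
\|\cK_z\|^2=c+\frac{c(1-c)^2}{|z|^2-c^2},
\]
and $m\int u=1$. The norm is below one exactly when $|z|>\sqrt c$. By uniqueness and continuity, the circle $|z|=\sqrt c$ does not meet the open set $\cD$. This identifies $\cO$, and expanding $u$ in powers of $\omega$ gives the equation. In case 1), $\Gamma_j=A_*^j\Gamma_0$, and the matrix in the determinant is $(z-A_*)(z-cA_*)^{-1}\Gamma_0$. In case 2), $\Gamma_j=s\alpha^j\Gamma_0$ for $j\ge1$, and the equation reads $z-c\alpha=(1-c)s\alpha$.
\end{proof}

The radius $\sqrt c$ is that of a truncated Haar unitary matrix \cite{ZS}. It shows that the margin $\epsilon_0$ must vanish as $c\to1$. As $c\to0$, case 2) reduces to the classical attenuated value $s\alpha$.

\section{Approximation of the resolvent}
This section contains the probabilistic estimates. We first compute the covariances of the data. Put $X_1=X$ and $X_h=Z$. For an $n\times n$ matrix $B$, let $\tilde B(\omega)=\frac1n\sum_{s,t}B_{st}\omega^{s-t}$. By stationarity, for $p,q\in\{1,h\}$,
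\begin{equation}\label{cov}
\E[X_pBX_q^*]=\int p\bar q\,\tilde B\,F,\qquad \E[X_q^*MX_p]=T(p\bar q\,\delta_M).
\end{equation}
Lemma~\ref{lem:toep} allows us to replace $\tilde B$ by the product of the symbols, with error $O(1/n)$, when $B$ is a product of Toeplitz matrices and their inverses.

Up to a permutation of coordinates, the Hermitization $\left(\begin{smallmatrix}0&L\\L^*&0\end{smallmatrix}\right)$ is
\[
H=\begin{pmatrix}0&\mathbf X\\ \mathbf X^*&-\mathbf e\otimes I_n\end{pmatrix},\qquad
\mathbf X=\diag(Z,X),\quad \mathbf e=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The covariance matrix of the entries of $\Xi$ has norm at most $K/n$, so $v_H^2\le C/n$. By \eqref{cov}, $\sigma_H\le C$.

\subsection{Control of $L(z)^{-1}$}\label{sec:inv}
We prove Proposition~\ref{prop:inv}. The free model of $L$ is inverted by a factorization in Fock space, a device used for Hermitian operators in \cite{Lehner,HT}.

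Let $\varrho\le1/2$ be the residual. Then $\|M^{-1}\|\le C$ and $\|M^{-1}-\int uF\|\le C\varrho$. By Lemma~\ref{lem:toep}, the winding condition gives $\|T(b)^{-1}\|\le C$. Write $L=A_0+\sum_i\gamma_iA_i$, with $A_0=\diag(0,-I_n)$, and put $\sM=\diag(M,-T(b)^{-1})$. By \eqref{cov},
\[
\sum_{i\ge1}A_i\sM A_i=\diag\Big(-\int uF+O(1/n),\ T(h\delta_M)\Big).
\]
Hence $\sM^{-1}+\sum_{i\ge1}A_i\sM A_i=A_0+E$, with $\|E\|\le C(\varrho+1/n)$. Let $\ell=\sum_iA_i\otimes\ell_i$ and $\ell'=\sum_iA_i\otimes\ell_i^*$. Then
\begin{equation}\label{factor}
L_{\rm free}+E=(1+\ell'\sM)\,\sM^{-1}(1+\sM\ell).
\end{equation}

The relations between the $\ell_i$ give $\|(\ell'\sM)^j\|^2=\|\Theta^j(I)\|$, where $\Theta(B)=\sum_{i\ge1}A_i\sM B\sM^*A_i^*$. This positive map is bounded, and it exchanges the two diagonal blocks. By \eqref{cov},
\[
\Theta^2(B\oplus0)=\E\big[Z\,T(b)^{-1}T(\delta_{MBM^*})T(\bar b)^{-1}Z^*\big]\oplus0
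=\big(\Lambda(B)+O(\|B\|/n)\big)\oplus0 .
\]
By the Perron--Frobenius theorem, $\Lambda(B_0)=\rho(\Lambda)B_0$ for some nonzero $B_0\succeq0$. The left side is a nonzero positive combination of the matrices $F(\omega)$, so we may normalize $\kappa I\preceq B_0\preceq KI$. For $N$ large, $\Theta^2(B_0\oplus0)\preceq(1-\epsilon/2)B_0\oplus0$. Therefore $\|\Theta^{j}(I)\|\le C(1-\epsilon/2)^{j/2}$, and $1+\ell'\sM$ has a bounded inverse.

For $1+\sM\ell$ the relevant map is $B\mapsto\sum_{i\ge1}A_i^*\sM^*B\sM A_i$. The same computation leads to $\Lambda'(B)=\int|u|^2\delta_{M^*BM}F$. The map $B\mapsto\int|u|^2\delta_BF$ is self-adjoint for the Hilbert--Schmidt product, so $\rho(\Lambda')=\rho(\Lambda)$. This factor too has a bounded inverse.

If $\varrho$ is small and $N$ is large, \eqref{factor} now yields $\|L_{\rm free}^{-1}\|\le C$. So the spectrum of $H_{\rm free}$ avoids a fixed interval around zero. The first claim follows from (F2), with $t$ a small multiple of $\sqrt n$.

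Expanding the inverses in \eqref{factor} gives $\E_0(L_{\rm free}+E)^{-1}=\sM$, because $\ell'$ annihilates the vacuum. One block of $(H-i\eta)^{-1}$ is $L^*(LL^*+\eta^2)^{-1}$, which is within $\eta^2\|L^{-1}\|^3$ of $L^{-1}$. The same holds for the free model. The second claim follows from (F3) and (F4), on letting $N\to\infty$ and then $\eta\to0$. \qed

\subsection{Control of $\hat g-g_N$}\label{sec:herm}
Let $\bp=\diag(h,1)$ and $\Omega=\diag(I_{2N},T(\bp^*\bp))$, where $T$ acts entrywise on $2\times2$ symbols. Both $\Omega$ and $\Omega^{-1}$ are bounded, and
\[
\hat g(\eta)=\tfrac1{2n}\Im\tr\Omega(H-i\eta\Omega)^{-1}.
\]
Consider the symbol $\mathbf b=\bp^*\bu^{-1}\bp=\mathbf e+i\eta\,\bp^*\bp+\bp^*\bd\bp$. It satisfies $\Im\mathbf b\succeq\eta/C$, and its norm and Lipschitz constant are at most $C(1+1/\eta)$. Put $\sM=\diag(\bM,-T(\mathbf b)^{-1})$, so that $\Im\sM\succ0$. By \eqref{reg}, \eqref{cov} and Lemma~\ref{lem:toep},
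\[
\sM^{-1}+\mathcal S(\sM)=\E H-i\eta\Omega+E,\qquad \tfrac1{2n}\Im\tr\Omega\sM=g_N+E',
\]
where $\|E\|+|E'|\le C(1+\eta^{-C})/n$.

If $\|E\|\le\eta/(2\|\Omega^{-1}\|)$, then (F1) gives $\sM=\E_0(H_{\rm free}-i\eta\Omega+E)^{-1}$. Proposition~\ref{prop:herm}-2) follows from the resolvent identity, (F3) and (F4). Otherwise $n\le C(1+\eta^{-C})$, and the claim follows from $0\le\hat g,g_N\le2/\eta$. \qed

\subsection{Control of the smallest singular value}\label{sec:small}
We prove Proposition~\ref{prop:herm}-3). On \eqref{good} it suffices to bound $W^{-1}$. We treat its symmetric part $V_+=(W^{-1}+W^{-T})/2$ and its antisymmetric part $V_-$ separately.

Since $F\succeq\kappa I$, we can write $\Xi$ as $\Xi_0$ plus an independent matrix with i.i.d.\ $\mathcal N(0,\kappa/n)$ entries. We condition on $\Xi_0$. With $e_0,\dots,e_n$ the canonical basis,
\[
W=\Xi R\,\Xi^T,\qquad R=\sum_{t<n}(ze_t-e_{t+1})e_t^T .
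\]
The polynomial $\det W$ in the entries of $\Xi$ is not identically zero. Indeed, for $x_t=(\alpha_1^t,\dots,\alpha_N^t)^T$ with distinct real $\alpha_j\neq z$, we have $\hat A=\diag(\alpha_j)$. So $W$ is almost surely invertible.

We shall use the following fact twice.
\begin{itemize}
\item[($*$)] If a deterministic matrix $P$ has $N$ singular values at least $n^{-2}$, then, with probability at least $1-n^{-3}$, $\Xi P$ has a right inverse of norm at most $n^C$. The same holds with a row of $\Xi$ removed.
\end{itemize}
To see this, restrict $P$ to $N$ leading right singular vectors, so that $\Xi P$ is square with independent rows. Given the other rows, the distance from a row to their span is at least the modulus of a Gaussian variable of variance at least $\kappa n^{-5}$. The smallest singular value is at least $N^{-1/2}$ times the least of these distances.

\emph{The symmetric part.} Let $y^T$ be the first row of $\Xi$, and let $\Xi'$ consist of the other rows. Then
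\[
(W^{-1})_{11}=\frac1{y^TR'y},\qquad R'=R-R\,\Xi'^T(\Xi'R\,\Xi'^T)^{-1}\Xi'R .
\]
The first $n-1$ columns of $R$ form a matrix whose singular values are at least $1-|z|$. By ($*$), there is a vector $q$ with $\Xi'Rq=0$, $q_{n-1}=1$ and $\|q\|\le n^C$. We have $R'q=Rq$ and $R'e_n=0$, so
\[
e_n^T(R'+R'^T)q=e_n^TRq=-1 .
\]
Thus $\|R'+R'^T\|\ge n^{-C}$, and the conditional variance of $y^TR'y$ is at least $n^{-C}$. The Carbery--Wright inequality \cite{CW} states that $\mathbb P(|\psi|\le t\|\psi\|_{L^2})\le C\sqrt t$ for a real quadratic polynomial $\psi$ in Gaussian variables. We apply it to the real or the imaginary part of $y^TR'y$, and get $|(W^{-1})_{11}|\le n^C$ with probability $1-O(n^{-3})$.

The argument applies in any real orthonormal basis. Using the coordinate vectors and their pairwise sums, we obtain $\|V_+\|\le n^C$ with probability $1-O(1/n)$.

\emph{The antisymmetric part.} As a function of one entry of $\Xi$, $\det W=\pm\det L$ is a polynomial of degree at most two. Its logarithmic derivative exceeds $n^4$ in modulus only within $2n^{-4}$ of a root. By a union bound, with probability $1-o(1)$ the gradient of $\log\det W$ has norm at most $n^C$. This gradient is
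\[
W^{-1}\Xi R+W^{-T}\Xi R^T=V_+\Xi(R+R^T)+V_-\Xi(R-R^T).
\]
Hence $\|V_-\Xi(R-R^T)\|\le n^C$. The singular values of $R-R^T$ are $2|\cos\frac{\pi j}{n+2}|$ for $1\le j\le n+1$, and at most one of them is below $2/(n+2)$. By ($*$), $\|V_-\|\le n^C$. \qed

\appendices
\section{Preliminaries}\label{app:pre}
\begin{lemma}\label{lem:gram}
For $N$ large, \eqref{good} holds with probability at least $1-e^{-n/C}$.
\end{lemma}
\begin{proof}
For real unit vectors $p,q$, the variable $p^T\Xi q$ is centered Gaussian with variance at most $K/n$. A union bound over $1/4$-nets controls $\|\Xi\|$. The vector $X^Tp$ has covariance at least $(\kappa/n)I_n$, so $\mathbb P(\|X^Tp\|\le2t)\le(Ct)^n$. The sphere of $\mathbb R^N$ has a $t/C$-net with $(C'/t)^N$ points. By \ref{A1}, a union bound gives the second estimate when $t$ is a small constant.
\end{proof}

\begin{lemma}\label{lem:toep}
Let $b,b'$ be scalar or $2\times2$ symbols whose norms and Lipschitz constants are at most $Q\ge1$. Let $\|\cdot\|_{\rm tr}$ be the trace norm.
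\begin{enumerate}
\item $\|T(b)T(b')-T(bb')\|_{\rm tr}\le CQ^2$.
\item If $\|b^{-1}\|_\infty,\|T(b)^{-1}\|\le Q$, then $\|T(b)^{-1}-T(b^{-1})\|_{\rm tr}\le CQ^7$.
\item $\int\|\tilde B-b\|\le C(Q+\|B-T(b)\|_{\rm tr})/n$.
\item If $b$ is scalar, $|b|\ge1/Q$ and $b$ has winding number zero, then $\|T(b)^{-1}\|\le C(Q)$ for $n\ge n_0(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Fourier coefficients satisfy $\sum_j j^2\|b_j\|^2\le CQ^2$. Let $\Pi$ be the projection onto the span of $1,\dots,\omega^{n-1}$. The difference in 1) is $-\Pi b(1-\Pi)\cdot(1-\Pi)b'\Pi$, and each factor has Hilbert--Schmidt norm at most $CQ$. Taking $b'=b^{-1}$ gives 2). For 3), the function $\widetilde{T(b)}$ has coefficients $(1-|j|/n)_+b_j$. Moreover $\int|\tilde B|\le\|B\|_{\rm tr}/n$, as one checks on matrices of rank one. For a fixed continuous symbol, 4) is the finite section theorem of Gohberg and Feldman \cite{GF}. Our symbols form a compact subset of $C(\TT)$, and $\|T(b)-T(b')\|\le\|b-b'\|_\infty$, so the bound is uniform.
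\end{proof}

\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}
The condition $N<n$ enters through the trace of \eqref{sys}. Kammoun and Alouini \cite{KA} use the corresponding identity to bound, at the origin, the fixed point attached to a Gram matrix with differently correlated columns.

Let $|z|\ge1$. Replacing $(h,M,u)$ by $(h/z,zM,u/z)$ leaves \eqref{sys}, $b$ and $\Lambda$ unchanged. So we may take $h=1-\omega/z$, and then $\Re(1/h)\ge1/2$ wherever $h\ne0$. If $\Re M\succeq0$, then $\Re\delta_M\ge0$ and $1+th\delta_M$ has no zero for $t\in[0,1]$. Thus $b$ has winding number zero. Moreover
\[
|u|\le2,\qquad \Re u\ge|u|^2(\tfrac12+\Re\delta_M).
\]
For $s\in(0,1]$, the map $M\mapsto(s+\int uF)^{-1}$ is therefore a continuous map of $\{\Re M\succeq0,\ \|M\|\le1/s\}$ into itself. By Brouwer's theorem it has a fixed point $M$. Put $B=\Re(M^{-1})$, so that $\Re M=MBM^*$. Then
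\begin{equation}\label{PF}
(1+2K)I\succeq B\succeq\Big(s+\frac\kappa2\int|u|^2\Big)I+\Lambda(B).
\end{equation}
Since $\Lambda(B)\succeq\kappa^2\lambda_{\min}(B)\|M\|_2^2\int|u|^2\,I$, we obtain $\|M\|_2^2\int|u|^2\le\kappa^{-2}$. Also $|\delta_M|\le K\|M\|_2$. Hence $1/b=1-u\delta_M$ has norm at most $1+K/\kappa$ in $L^2(\TT)$.

The trace of $M(s+\int uF)=I$ gives
\[
\Re\int\frac1b=1-c_N+\frac sn\Re\tr M\ge1-c_N .
\]
The set $\{|h|<t\}$ has measure $O(t)$, uniformly in $z$, so it contributes $O(\sqrt t)$ to this integral. For a small constant $t$ we deduce $\int|u|\ge t(1-c_N)/2$.

Now \eqref{PF} gives $B\succeq I/C$ and $\Lambda(B)\preceq(1-1/C)B$. Thus $\|M\|\le C$ and $\rho(\Lambda)\le1-1/C$. Finally $|b|\ge\max(|h|/2,\,1-C|h|)\ge1/C'$. These bounds are uniform in $s$, and any limit point as $s\to0$ is the required solution. \qed

\section{Proof of Proposition~\ref{prop:herm}-1)}\label{app:bound}
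Let $J=\diag(1,-1)$. The system \eqref{reg} is invariant under $(\bM,\bu)\mapsto(-J\bM^*J,-J\bu^*J)$. By uniqueness, the off-diagonal blocks of $\bM$ are adjoint to each other, and $-i\bM_{jj}\succ0$. Put $\tau_j=-\frac in\tr\bM_{jj}$. We can then write
\[
\bu^{-1}=\begin{pmatrix}iw_1&\bar\beta\\ \beta&iw_2\end{pmatrix},\qquad
\bu=\frac1D\begin{pmatrix}-iw_2&\bar\beta\\ \beta&-iw_1\end{pmatrix},\qquad D=|\beta|^2+w_1w_2,
\]
where $\beta=a+\bd_{21}$ and $w_j\asymp\eta+\tau_j$. Here $\asymp$ means equality up to constant factors. The traces of the diagonal blocks of $\bM\bM^{-1}=I$ give
\begin{equation}\label{trace}
\int\frac{\bar a\beta}D=1-c_N+\eta\Big(\tau_1-\int\frac{w_2}D\Big),\qquad
\int\frac{a\bar\beta}D=1-c_N+\eta\Big(\tau_2-\int\frac{w_1}D\Big).
\end{equation}
The left sides are conjugate and the right sides are real. So $\eta+\tau_j+\int w_j/D$ does not depend on $j$. This quantity is comparable to $(\eta+\tau_j)(1+\int D^{-1})$. Hence $w_1\asymp w_2\asymp\eta+\tau_1\asymp\eta+\tau_2$, and $|\beta|+w_1+w_2\le C\sqrt D$. The first identity in \eqref{trace} now gives $1-c_N\le C\int D^{-1/2}$, so $\int D^{-1}\ge1/C$.

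Next, take the trace in $\Im\bM=\bM(\eta-\int\Im\bu\otimes F)\bM^*$ and divide by $\eta+\tau_1$. This yields
\[
\|\bM\|_2^2\int D^{-1}\le C ,
\]
so $\|\bM\|_2\le C$. If $\|\bM\|_2\ge1/(4K)$, it also gives $\int D^{-1}\le C$. Otherwise $|\beta|\ge|a|-1/4\ge1/4$, with the same conclusion. Since $\|\bu\|^2\le C/D$, the proof is complete. \qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
Let $\cX$ be the disjoint union of $\cX_1=\supp\nu$, with the measure $c\nu$, and $\cX_2=\TT$. We write $\av\cdot$ for the integral over $\cX$. Define a symmetric operator $S$ by
\[
S\phi(f)=\int f(\omega)\phi(\omega),\qquad S\phi(\omega)=c\int f(\omega)\phi(f)\,\nu(df).
\]
Its kernel between $\cX_1$ and $\cX_2$ lies in $[\kappa,K]$, and it maps $L^1(\cX)$ boundedly into Lipschitz functions.

\subsection{The set $\cD$}
For uniqueness we compare a kernel with a geometric mean of two others, as in \cite{VLM,KA}. Two solutions at the same $z$ satisfy
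\[
u-u'=-uu'(\delta-\delta'),\qquad m-m'=-mm'\int(u-u')f .
\]
Hence $\phi=|m-m'|/\sqrt{|mm'|}$ obeys $\phi\le\cK^*\cK\phi$, where the kernel of $\cK$ is the geometric mean of those of $\cK_z$ and $\cK_z'$. It is at most their arithmetic mean, so $\|\cK\|<1$ and $\phi=0$.

The derivative of the map $m\mapsto1/\int uf$ is $\phi\mapsto m^2S(u^2S\phi)$. It is compact and dominated by $|m|\cK_z^*\cK_z|m|^{-1}$, so $1$ is not in its spectrum. By the implicit function theorem, $\cD$ is open and the solution is holomorphic.

For $|z|\ge1$, apply Proposition~\ref{prop:exist} to $F_N'$. The functions $\delta_M$ are uniformly bounded and Lipschitz, and $M=\diag(1/\int uf_j)$ is bounded. Along a subsequence they converge to a solution of \eqref{lim}, the condition on $\cK_z$ following from \eqref{kernel}. So $\cD\supset\{|z|\ge1\}$, with the stated inequality for $u$.

\subsection{The limiting regularized system}
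Fix $z\in\DD$ and $\eta>0$. The functions $\bd$ in \eqref{reg} are uniformly bounded and Lipschitz, and $\bM$ is block diagonal. Every limit point solves the analogue of \eqref{reg} in the algebra of continuous $2\times2$ matrix functions on $\cX$. By (F1) this system has a unique solution, so the whole sequence converges. Besides the symmetry of Appendix~\ref{app:bound}, the limiting system is invariant under exchanging the two diagonal entries. It therefore reduces to the following equations on $\cX$, with $a=0$ on $\cX_1$:
\begin{equation}\label{vec}
m=\frac{\bar\beta}D,\quad v=\frac wD,\quad \beta=a+Sm,\quad w=\eta+Sv,\quad D=|\beta|^2+w^2 .
\end{equation}
Here $(m,iv)$ stands for $(\bM_{21},\bM_{11})$ on $\cX_1$ and for $(\bu_{12},-\bu_{11})$ on $\cX_2$. The solution with $v>0$ is unique, and $g_N\to\av v$. By dominated convergence $U_N$ converges locally boundedly to a function $U$. Thus $\mu_N\to\mu=\frac1{2\pi}\Delta U$.

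From now on $z$ stays in a compact subset of $\DD$ and $\eta\le1$. Since $|m|^2+v^2=1/D$, Proposition~\ref{prop:herm}-1) gives $\av{1/D}\le C$. Hence $\beta$, $w$ and $D$ are bounded. Put $t_j=\int_{\cX_j}v$. From $v=w/D$ we get $t_1\asymp\eta+t_2$ and $t_2\asymp\eta+t_1$. With $t=t_1$, this means
\begin{equation}\label{t}
t_2\asymp w\asymp t,\qquad \eta/C\le t\le C .
\end{equation}

The derivative of $(\beta,w)\mapsto(\bar\beta,w)/D$ is $1/D$ times an isometry of $\mathbb R^3$. So the linearization of \eqref{vec} is dominated by $D^{-1}S$. This operator has spectral radius below one, because $D^{-1}Sv<v$. The solution is therefore smooth in $(z,\eta)$, and
\begin{equation}\label{schur}
\|D^{-1/2}SD^{-1/2}\|_{L^2\to L^2}\le1 .
\end{equation}

If $z\in\cD\cap\DD$, let $m^0$ be the solution of \eqref{lim}, extended by $u$ on $\cX_2$. Then $(m^0,0)$ solves \eqref{vec} at $\eta=0$, and there $\rho(D^{-1}S)=\|\cK_z\|<1$. The implicit function theorem continues it to small $\eta>0$, with $v=\eta\sum_{j\ge0}(D^{-1}S)^jD^{-1}>0$. By uniqueness,
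\begin{equation}\label{outside}
(m,v)\to(m^0,0)\quad\text{as }\eta\to0,\qquad z\in\cD\cap\DD .
\end{equation}

\subsection{A formula for the density}
Define
\[
\Phi_\eta(z)=\tfrac12\av{\log D-\Re(mSm)-vSv}.
\]
By \eqref{vec} and the symmetry of $S$, $d\Phi=\Re\av{m\,da}+\av v\,d\eta$. Also $\Phi_\eta-(1+c)\log\eta\to0$ as $\eta\to\infty$. Comparing with the definition of $U_N$, we find
\begin{equation}\label{pot}
|\Phi_\eta-cU|\le C\eta .
\end{equation}
Write $\partial=\partial/\partial z$ and $\mathcal E(\phi)=\av{D|\phi|^2-|S\phi|^2/D}$.

\begin{lemma}\label{lem:id}
$\frac12\Delta\Phi_\eta=\mathcal E(\partial\bar m)+\mathcal E(\partial v)$.
\end{lemma}
\begin{proof}
Put $p=\partial\beta$, $q=\partial\bar\beta=S\partial\bar m$ and $r=\partial w=S\partial v$. Differentiation of \eqref{vec} gives
\begin{align*}
D^2\partial m&=w^2q-\bar\beta^2p-2\bar\beta wr,\\
D^2\partial\bar m&=w^2p-\beta^2q-2\beta wr,\\
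D^2\partial v&=(|\beta|^2-w^2)r-w\bar\beta p-w\beta q .
\end{align*}
The function $a$ is holomorphic in $z$, and $\partial a=p-S\partial m$. Hence
\[
\tfrac12\Delta\Phi_\eta=\av{\partial\bar m\;\overline{\partial a}}=\Re\av{\bar p\,\partial\bar m-q\,\overline{\partial m}}.
\]
Substituting the three formulas above, one finds that both
\[
\Re(\bar p\,\partial\bar m-q\,\overline{\partial m})\qquad\text{and}\qquad
D(|\partial\bar m|^2+|\partial v|^2)-(|q|^2+|r|^2)/D
\]
are equal to $D^{-2}\big[w^2(|p|^2-|q|^2)-2w\Re(\beta r\bar p)+2w\Re(\beta q\bar r)\big]$.
\end{proof}

The next lemma says that where the density is small, $m$ is nearly holomorphic and $t_1t_2$ is nearly constant.

\begin{lemma}\label{lem:coer}
$\av{|\partial\bar m|}^2+|\partial(t_1t_2)|^2\le C\Delta\Phi_\eta$.
\end{lemma}
\begin{proof}
Let $\phi=v\psi$. Since $Dv=\eta+Sv$ and $1/D\le v/Sv$,
\[
\mathcal E(\phi)\ge\eta\av{v|\psi|^2}+\av{v\Big(S(v|\psi|^2)-\frac{|S(v\psi)|^2}{Sv}\Big)} .
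\]
The expression in parentheses is $\min_{\lambda\in\mathbb C}S(v|\psi-\lambda|^2)$. On the part of $\cX$ opposite to $\cX_j$, it is at least $\kappa\int_{\cX_j}v|\psi-\lambda_j|^2$, where $\lambda_j=t_j^{-1}\int_{\cX_j}\phi$. By the Cauchy--Schwarz inequality and \eqref{t},
\[
C\mathcal E(\phi)\ge\sum_{j=1,2}\Big(\eta^2|\lambda_j|^2+\|\phi-\lambda_jv\|^2_{L^1(\cX_j)}\Big).
\]
Keep the name $\lambda_j$ for $\phi=\partial\bar m$. For $\phi=\partial v$ the corresponding numbers are $\sigma_j=\partial t_j/t_j$. Put $\sigma=\sigma_1+\sigma_2$ and $\xi=(\Delta\Phi_\eta)^{1/2}$. By Lemma~\ref{lem:id}, $\eta\lambda_j$ and $\eta\sigma_j$ are $O(\xi)$, and
\[
\partial\bar m=\lambda_jv+O(\xi),\qquad \partial v=\sigma_jv+O(\xi)\qquad\text{in }L^1(\cX_j).
\]
On the opposite part we thus have $q=\lambda_jw+O(\xi)$ and $r=\sigma_jw+O(\xi)$, uniformly.

Differentiating $\bar\beta\bar m+wv=1$ gives $q\bar m+\bar\beta\,\partial\bar m+rv+w\,\partial v=0$. Insert the approximations, and use $\bar\beta v=wm$ and $w\asymp t$. We obtain
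\begin{align}
\lambda_1m+\lambda_2\bar m+\sigma v&=O(\xi/t)\quad\text{in }L^1(\cX_1),\label{s1}\\
\lambda_2m+\lambda_1\bar m+\sigma v&=O(\xi/t)\quad\text{in }L^1(\cX_2).\label{s2}
\end{align}
Apply $S$ to \eqref{s1} and multiply \eqref{s2} by $D$. In $L^1(\TT)$ this gives
\[
\lambda_1(\beta-a)+\lambda_2(\bar\beta-\bar a)+\sigma w=O(\xi/t),\qquad
\lambda_1\beta+\lambda_2\bar\beta+\sigma w=O(\xi/t).
\]
Hence $\lambda_1a+\lambda_2\bar a=O(\xi/t)$. Since $a=-\sum_{j\ge0}z^j\omega^{-j-1}$, the coefficients of $\omega^{-1}$ and $\omega$ in this function are $-\lambda_1$ and $-\lambda_2$. So $t\lambda_j=O(\xi)$, and $\av{|\partial\bar m|}=O(\xi)$. Then \eqref{s1} gives $t^2\sigma=O(\xi)$, and $\partial(t_1t_2)=t_1t_2\sigma$.
\end{proof}

\subsection{Proof that $\cO\subset\cD$}
It remains to treat $\cO'=\cO\cap\DD$. For $r_0<1$ close to one, the annulus $\mathcal A=\{r_0<|z|<1\}$ lies in $\cO'\cap\cD$. A path in $\cO$ from a point of $\cO'$ to infinity meets $\mathcal A$ before it leaves $\DD$. So $\cO'$ is connected.

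The function $U$ is harmonic on $\cO'$, and $\Delta\Phi_\eta\ge0$. By \eqref{pot}, $\Delta\Phi_\eta\to0$ in $L^1_{\rm loc}(\cO')$ as $\eta\to0$. Lemma~\ref{lem:coer} now has two consequences.

First, the gradient of $t_1t_2$ tends to zero in $L^2_{\rm loc}(\cO')$. By \eqref{outside}, $t_1t_2\to0$ on $\mathcal A$. The Poincar\'e inequality gives $t_1t_2\to0$ in $L^2_{\rm loc}(\cO')$.

Second, $\sup_{\cX}|\bar\partial\beta|\to0$ in $L^2_{\rm loc}(\cO')$. For a smooth cutoff $\chi$ supported in $\cO'$, the function $\chi\beta$ is the Cauchy transform of $\beta\bar\partial\chi+\chi\bar\partial\beta$. The transform of the second term tends to zero in $L^1_{\rm loc}$, with values in $C(\cX)$. That of the first is holomorphic in the interior of $\{\chi=1\}$, and uniformly bounded and Lipschitz on $\cX$. By the Arzel\`a--Ascoli theorem there are a sequence $\eta\to0$ and a holomorphic $\beta^0:\cO'\to C(\cX)$ such that, for almost every $z$,
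\[
\beta\to\beta^0,\qquad w\to0\qquad\text{uniformly on }\cX .
\]
On $\mathcal A$ we have $\beta^0=1/m^0$, by \eqref{outside}.

We claim that $\beta^0$ has no zero. By Fatou's lemma, $\av{|\beta^0|^{-2}}$ is locally integrable in $z$. Suppose $\beta^0(z_0,x_0)=0$. The function $\beta^0(\cdot,x_0)$ is not identically zero. By Rouch\'e's theorem, $\beta^0(\cdot,x)$ vanishes near $z_0$ for every $x$ in a neighbourhood of $x_0$, and this neighbourhood has positive measure. For each such $x$, $|\beta^0(\cdot,x)|^{-2}$ is not integrable near $z_0$. This is a contradiction.

Thus $m=1/\beta^0$ is holomorphic on $\cO'$, and $1/m=a+Sm$ almost everywhere, hence everywhere. This is the equation in \eqref{lim}, with $u=m$ and $b=h\beta^0$ on $\TT$. The winding number of $b$ is constant on $\cO'$, so it is zero. Finally, $\|\cK_z\|$ is the norm on $L^2(\cX)$ of the operator $mSm$, which is holomorphic in $z$. So $\|\cK_z\|$ is subharmonic. It is at most one by \eqref{schur}, and below one on $\mathcal A$. By the maximum principle it is below one on all of $\cO'$. Hence $\cO'\subset\cD$. \qed

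\end{document}
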